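\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sX}{\mathscr X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P^d}
\newcommand{\fM}{\mathfrak M}
\newcommand{\uM}{\underline{\mathcal M}}
\newcommand{\rM}{\mathrm M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

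\title[Moduli of framed sheaves on projective stacks]
{A short construction of the moduli spaces of framed sheaves on projective stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruzzo and Sala proved that semistable framed sheaves with fixed Hilbert
polynomial on a normal irreducible projective stack, in characteristic zero,
have a projective moduli space whose stable locus is fine. We give a short proof
which needs neither normality nor irreducibility. The stack is replaced by a
sheaf of algebras on a projective space. There a degeneration along a general
line, combined with Macaulay's theorem on Hilbert functions, gives a sharp bound
on numbers of global sections. The bound identifies the GIT semistable locus of
the entire parameter scheme. We use no boundedness theorem for semistable
sheaves, no Le Potier--Simpson estimate, and no separate argument for purity,
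openness or properness.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Donaldson \cite{Do} showed that framed instantons on $\mathbb R^4$ correspond to
vector bundles on the projective plane trivialized along a line. To study such
objects on any smooth projective variety, Huybrechts and Lehn \cite{HL1,HL2}
considered coherent sheaves equipped with a morphism to a fixed sheaf. They
introduced a stability condition depending on a polynomial $\delta$ and
constructed the moduli spaces. Bruzzo and Markushevich \cite{BM} deduced that
sheaves on a surface, framed along a suitable divisor, have fine moduli spaces.
Instantons with nontrivial holonomy at infinity lead to stacks in place of
varieties, and this motivated Bruzzo and Sala \cite{BS} to extend the theory to
projective stacks, using the work of Olsson and Starr \cite{OS} and of Nironi
\cite{Ni}. Pairs and $\Lambda$-modules on such stacks were later treated by Lin
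\cite{Li} and Sun \cite{Su}.

The construction in \cite{BS} follows the plan of Simpson \cite{Si}. It rests on
the boundedness theorem for sheaves with bounded maximal slope, and on versions
for stacks of the Quot scheme, Kleiman's criterion, Grothendieck's lemma and the
Le Potier--Simpson estimate. From these one derives a characterization of
semistability by global sections, valid when the kernel of the framing is
torsion-free. One then passes to the closure of the locus where this is the case,
and treats the boundary by a deformation lemma. It is there that \cite{BS} uses
normality.

Other approaches to moduli of sheaves retain a good part of this work. The
functorial construction of \'Alvarez-C\'onsul and King \cite{AK} uses boundedness
and the Le Potier--Simpson estimate, and obtains properness from Langton's
theorem. The method of Halpern-Leistner, Fernandez Herrero and Jones \cite{HFJ}
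requires boundedness as an input and does not by itself give projectivity. Some
ingredients have been improved separately: Langer \cite{La} gave a simple proof
of boundedness on smooth varieties, and Xu and Zhuang \cite{XZ} proved an optimal
Le Potier--Simpson estimate.

In this paper we give a proof of the main theorem \cite[Thm.~1.1]{BS} which
bypasses these steps. Let $\sX$ be a projective stack and $\cF$ a coherent sheaf
on it. A \emph{framed sheaf} is a coherent sheaf $\cE$ together with a morphism
$\phi\colon\cE\to\cF$. We write $\uM^{(s)s}$ for the functor of isomorphism
classes of flat families of $\delta$-(semi)stable framed sheaves with Hilbert
polynomial $P$. The definitions are recalled in Section~\ref{sec:stab}. As in
\cite[Sect.~4]{BS}, the framings in the moduli problem are nonzero.

\begin{theorem}\label{thm:main}
Let $\sX$ be a polarized projective stack of dimension $d$ over an algebraically
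closed field $k$ of characteristic zero. Let $\cF$ be a coherent sheaf on $\sX$,
let $\delta$ be a rational polynomial of degree $d-1$ whose leading coefficient
is positive, and let $P$ be a numerical polynomial of degree $d$. There are
algebraic stacks $\fM^{(s)s}$ of finite type over $k$ with the following
properties:
\begin{itemize}
\item there are good moduli spaces $\fM^{(s)s}\to\rM^{(s)s}$;
\item the space $\rM^{ss}$ is a projective scheme, and contains $\rM^s$ as an
open subscheme;
\item the functor of isomorphism classes of objects of $\fM^{(s)s}$ is
$\uM^{(s)s}$;
\item the functor $\uM^{ss}$ is corepresented by $\rM^{ss}$, and $\uM^s$ is
represented by $\rM^s$.
\end{itemize}
\end{theorem}

In \cite{BS} the stack is also assumed to be normal and irreducible. Moreover, a
family there includes an auxiliary line bundle on the base, which we absorb into
the sheaf. Some such identification is necessary for $\uM^s$ to be representable.
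Remark~\ref{rem:triples} gives the exact statement for families with the line
bundle retained.

The proof has one central estimate. Semistability says that the Hilbert
polynomial $P_{E}$ of each subobject $E$ is at most a polynomial $Q_{E}$, which
depends only on the rank of $E$ and on whether its framing vanishes. We show that
there is a single integer $n$ such that
\[
P_E<Q_E\quad\Longrightarrow\quad h^0(E(n))<Q_E(n)
\]
for every $E$ of bounded rank whose subobjects satisfy these inequalities
(Theorem~\ref{thm:bound}). The Hilbert polynomial of $E$ is not fixed, so these
objects need not form a bounded family. Unlike an estimate in terms of slopes,
this one is sensitive to every coefficient of $P_E$. Applied to subobjects, it
shows that semistable objects are GIT semistable. Applied to the quotient by a
subobject which is maximal among the destabilizing ones, it gives the converse on
the whole projective parameter scheme. Openness and projectivity then come from
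GIT alone.

Several ingredients are borrowed. The description of sheaves on a projective
stack as modules over a sheaf of algebras appears in the work of Abdelgadir and
Chan \cite[Sect.~2]{AC}. Projection to a projective space and the comparison
between slopes of subsheaves and of submodules are used by Simpson \cite{Si}; the
latter appears for stacks in \cite{Ni}. The parameter scheme, its linearization,
the weight computation and the rigidity of stable objects are those of
\cite{HL2}. Our degeneration is a deformation to the normal cone, and it refines
the bound on $h^0$ by the splitting type found in \cite[Sect.~2]{BR}; see also
\cite{EF}. The subsequence argument in Lemma~\ref{lem:mac} is of the kind used by
Maclagan \cite{Mcl} and by Aschenbrenner and Pong \cite{AP} for monomial ideals.
Macaulay's bound has been applied to moduli of sheaves by Behrend,
Ciocan-Fontanine, Hwang and Rose \cite{BCHR}, to compare sheaves with graded
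modules. The contribution of this paper is the direct proof of
Theorem~\ref{thm:bound} and its use in Proposition~\ref{prop:compare}.

Section~\ref{sec:stacks} replaces the stack by a sheaf of algebras.
Section~\ref{sec:framed} recalls the moduli problem and proves the estimate.
Section~\ref{sec:moduli} carries out the GIT construction and proves
Theorem~\ref{thm:main}. Apart from basic facts on coarse moduli spaces, coherent
sheaves, Quot schemes and GIT, we use three classical theorems about projective
space, which are stated in Section~\ref{sec:lemmas}. No result of
\cite{BS,HL1,HL2,Ni,Si} is assumed.

\subsection*{Conventions}
Schemes are of finite type over $k$. A subscript $S$ on a sheaf denotes its
pullback to the product with a scheme $S$. Polynomials in $\mathbb Q[t]$ are
ordered by their values for $t\gg0$; thus a nonzero coherent sheaf has positive
Hilbert polynomial. In statements about (semi)stability, the signs $(\le)$ and
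$(\ge)$ are weak in the semistable case and strict in the stable case. Note that
$d\geq1$, since $\delta$ is nonzero of degree $d-1$.

A coherent sheaf $E$ on $\PP$ is \emph{$n$-regular} if $H^i(E(n-i))=0$ for all
$i>0$. It is then $(n+1)$-regular, and $E(n)$ is globally generated and has no
higher cohomology. A quasi-compact morphism $g\colon\fM\to\rM$ from an algebraic
stack to an algebraic space is a \emph{good moduli space} \cite{Al} if $g_*$ is
exact on quasi-coherent sheaves and $g_*\cO_{\fM}=\cO_{\rM}$.

\section{Coherent sheaves on projective stacks}\label{sec:stacks}

In this section we translate sheaves on a projective stack into modules over a
sheaf of algebras on $\PP$. This is the only place where the geometry of the
stack is used.

A \emph{projective stack} is a separated Deligne--Mumford stack $\sX$ of finite
type over $k$ which has a projective coarse moduli scheme $\pi\colon\sX\to X$ and
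a generating sheaf \cite{Kr}. A \emph{generating sheaf} is a vector bundle $\cG$
such that $\pi^*\pi_*(\cE\otimes\cG^\vee)\otimes\cG\to\cE$ is surjective for every
quasi-coherent $\cE$. The morphism $\pi$ is proper, and $\pi_*$ is exact on
quasi-coherent sheaves \cite[Lemma~2.3.4]{AV}. A \emph{polarization} consists of
a generating sheaf $\cG$ and an ample line bundle $\cO_X(1)$. The \emph{Hilbert
polynomial} of a coherent sheaf $\cE$ is
\[
P_\cE(t):=\chi\bigl(X,\pi_*(\cE\otimes\cG^\vee)(t)\bigr).
\]

Choose $e>0$ such that $\cO_X(e)$ is very ample. Since $\dim X=d$, a general
choice of $d+1$ sections of $\cO_X(e)$ defines a finite morphism $X\to\PP$. Let
$f\colon\sX\to\PP$ be its composition with $\pi$, and set
\[
\cA:=f_*\mathcal End(\cG).
\]
This is a coherent $\cO_{\PP}$-algebra. For a scheme $S$ put
$f_S:=f\times\mathrm{id}_S$.

\begin{lemma}\label{lem:morita}
The functor $\Phi_S(\cE):=f_{S*}\mathcal Hom(\cG_S,\cE)$ is an equivalence from
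coherent sheaves on $\sX\times S$ to coherent right $\cA_S$-modules on
$\PP\times S$. It commutes with base change in $S$, and $\cE$ is $S$-flat if and
only if $\Phi_S(\cE)$ is. For $S=\operatorname{Spec}k$, the Hilbert polynomial of
$\Phi(\cE)$ is $P_\cE(et)$.
\end{lemma}

\begin{proof}
We may assume that $S$ is affine, and we first consider quasi-coherent sheaves.
The functor $\Phi$ is exact and commutes with direct sums. It kills no nonzero
sheaf, because $\cG$ is generating and $X\to\PP$ is finite. The same three
properties hold for $\Phi_S$, as one sees by pushing forward along the affine
projections to $\sX$ and $\PP$.

The functor $\Phi_S$ has the left adjoint
$\Psi_S(E):=f_S^*E\otimes_{f_S^*\cA_S}\cG_S$. By flat base change and the
projection formula, the unit $E\to\Phi_S\Psi_S(E)$ is an isomorphism for
$E=\cA_S(j)$. Every module is the cokernel of a map between direct sums of these,
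so the unit is always an isomorphism. It follows that $\Phi_S$ sends the counit
to an isomorphism. Hence it kills the kernel and cokernel of the counit, which
therefore vanish.

Thus $\Phi_S$ and $\Psi_S$ are inverse equivalences. Both preserve coherence, the
first because $f_S$ is proper. The formula for $\Psi_S$ shows that it commutes
with base change and with tensoring by $\cO_S$-modules. Since an equivalence
preserves and reflects exactness, this gives the claim about flatness. The last
assertion is the projection formula for $X\to\PP$.
\end{proof}

\section{Framed sheaves and framed modules}\label{sec:framed}

In this section we state the moduli problem, transfer it to $\PP$, and prove the
estimate on which the construction depends.

\subsection{Semistability}\label{sec:stab}
Write $P=r\,t^d/d!+\cdots$. We assume $r>0$, since otherwise the moduli problem
is empty, and we put
\[
p:=(P-\delta)/r .
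\]
For a framed sheaf $(\cE,\phi)$, let $\alpha(\cE)/d!$ be the coefficient of $t^d$
in $P_\cE$. Let $\epsilon(\cE)$ be $1$ if $\phi\neq0$ and $0$ if $\phi=0$. Define
\[
Q_\cE:=\alpha(\cE)\,p+\epsilon(\cE)\,\delta .
\]
Then $\deg(P_\cE-Q_\cE)<d$. If $P_\cE=P$ and $\phi\ne0$, then $Q_\cE=P$.
Subsheaves always carry the restricted framing.

\begin{definition}\label{def:stab}
A framed sheaf $(\cE,\phi)$ with $P_\cE=P$ and $\phi\neq0$ is
\emph{$\delta$-(semi)stable} if $P_{\cE'}\ (\le)\ Q_{\cE'}$ for every nonzero
proper subsheaf $\cE'\subset\cE$.
\end{definition}

As $\delta>0$, this single inequality is equivalent to the two conditions in
\cite[Sect.~3.2]{BS}. We drop $\delta$ from the terminology, and (semi)stable
objects are understood to have Hilbert polynomial $P$ and nonzero framing.

\begin{definition}\label{def:family}
A \emph{flat family of (semi)stable framed sheaves} over $S$ is an $S$-flat
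coherent sheaf $\cE$ on $\sX\times S$, with a morphism $\phi\colon\cE\to\cF_S$,
whose fibres over closed points are (semi)stable. An isomorphism
$(\cE,\phi)\to(\cE',\phi')$ is an isomorphism $g\colon\cE\to\cE'$ with
$\phi'g=\phi$. We denote by $\fM^{(s)s}$ the stack of these families, and by
$\uM^{(s)s}$ its functor of isomorphism classes.
\end{definition}

Allowing $\phi'g=\lambda\phi$ for a unit $\lambda$ on $S$ gives the same
isomorphism classes, since $g$ can be rescaled.

Put $F:=\Phi(\cF)$. A \emph{framed module} is a coherent right $\cA$-module $E$
with an $\cA$-linear map $\phi\colon E\to F$. The definitions above apply to
framed modules, with submodules in place of subsheaves and with
$\alpha(E)=\rk E$, the rank over $\cO_{\PP}$. If we use the polynomials $P(et)$
and $\delta(et)$ for modules, then $Q_{\Phi(\cE)}(t)=Q_\cE(et)$. So
Lemma~\ref{lem:morita} identifies $\fM^{(s)s}$ with the stack of (semi)stable
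framed modules.

\emph{From now on we work with framed modules}, and write $P,\delta,r,p$ for the
rescaled data. The word ``submodule'' refers to $\cA$, and the word ``subsheaf''
to $\cO:=\cO_{\PP}$.

\subsection{Two lemmas on sheaves on projective space}\label{sec:lemmas}
Let $R:=k[x_0,\dots,x_d]$. A homogeneous ideal of $R$ is \emph{lexicographic} if
in each degree it is spanned by an initial segment of the monomials, listed in
decreasing lexicographic order. The \emph{slope} of a nonzero torsion-free sheaf
on $\PP$ is $\mu:=c_1/\rk$. We use the following classical results.

\begin{itemize}
\item \emph{Macaulay's theorem} (\cite{Mac}, \cite[Thm.~6.3.1]{HH}). Every
homogeneous ideal of $R$ has the same Hilbert function as a lexicographic ideal.
\item \emph{Mumford's bound} (\cite[Lecture~14]{Mu}, \cite{Nit}), which underlies
the construction of the Quot scheme. Given a coherent sheaf $N$ on $\PP$ and a
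polynomial $Q$, there is an $n_0$ such that every subsheaf of $N$ with Hilbert
polynomial $Q$ is $n_0$-regular. (It is usually stated for $N=\cO(-b)^{\oplus s}$.
The general case follows by taking preimages under a surjection from such a
sheaf.)
\item \emph{The Grauert--M\"ulich theorem} (\cite{Mar}, \cite[Thm.~3.1.2]{HL}).
A slope semistable torsion-free sheaf on $\PP$ restricts on a general line $L$ to
$\bigoplus_i\cO_L(a_i)$ with $0\le a_i-a_{i+1}\le1$. In particular each $a_i$ is
at most the slope plus the rank.
\end{itemize}

The first lemma reduces questions on the cohomology of a torsion-free sheaf to
the case of a subsheaf of a split bundle.

\begin{lemma}\label{lem:deg}
Let $K$ be a torsion-free sheaf on $\PP$ which is locally free along a line $L$,
and let $K|_L\simeq\bigoplus_i\cO_L(a_i)$. There is a subsheaf
$K_0\subset\bigoplus_i\cO(a_i)$ such that
\[
P_{K_0}=P_K\qquad\text{and}\qquad h^q(K(n))\le h^q(K_0(n))\quad\text{for all }q,n.
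\]
\end{lemma}

\begin{proof}
Choose coordinates in which the ideal sheaf $I$ of $L$ is generated by
$x_2,\dots,x_d$. Filter $M:=\bigoplus_nH^0(K(n))$ by order of vanishing along $L$:
\[
M^j:=\bigoplus_nH^0\bigl((I^jK)(n)\bigr)\quad(j>0),\qquad M^j:=M\quad(j\le0).
\]
By Krull's intersection theorem, a section lying in all $M^j$ vanishes near $L$,
and so is zero because $K$ is torsion-free. As $M_n$ is finite-dimensional,
$M^j_n=0$ for fixed $n$ and $j\gg0$. Since $K$ is locally free along $L$,
\[
I^jK/I^{j+1}K\simeq K|_L(-j)\otimes_k k[x_2,\dots,x_d]_j .
\]
Taking sections gives an inclusion of graded $R$-modules
\[
\operatorname{gr}M:=\bigoplus_jM^j/M^{j+1}\ \subset\
\Bigl(\bigoplus_nH^0(K|_L(n))\Bigr)\otimes_k k[x_2,\dots,x_d]
\simeq\bigoplus_iR(a_i),
\]
where $x_0,x_1$ preserve $j$ and the other variables raise it by one. In
particular $\operatorname{gr}M$ is finitely generated. Let $K_0$ be its associated
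sheaf.

Consider the Rees module $\mathcal R:=\bigoplus_{j\in\mathbb Z}M^ju^{-j}\subset
M[u,u^{-1}]$. Make it an $R[u]$-module by letting $x_0,x_1$ act as usual and
$x_i$ act as $u^{-1}x_i$ for $i\ge2$. It is torsion-free over $k[u]$, and
$\mathcal R/u\mathcal R=\operatorname{gr}M$. In each degree $n$ the exponents of
$u$ are bounded below. So, by the graded Nakayama lemma, bihomogeneous lifts of
finitely many bihomogeneous generators of $\operatorname{gr}M$ generate
$\mathcal R$. Hence $\mathcal R$ defines a coherent sheaf on
$\PP\times\mathbb A^1$, flat over $\mathbb A^1$. Its fibre over $0$ is $K_0$, and
its fibre over any other closed point is the pullback of $K$ by a linear
automorphism. The lemma follows from the constancy of the Hilbert polynomial and
the semicontinuity of cohomology.
\end{proof}

The second lemma is a companion to Mumford's bound, for subsheaves whose Hilbert
polynomial is only bounded above.

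\begin{lemma}\label{lem:mac}
Let $N$ be a coherent sheaf on $\PP$ and $Q\in\mathbb Q[t]$. There is an $n_0$
such that $h^0(E(n))<Q(n)$ for all $n\ge n_0$ and all subsheaves $E\subset N$
with $P_E<Q$.
\end{lemma}

\begin{proof}
Two lexicographic ideals are comparable in each degree. One of the two inclusions
holds in infinitely many degrees, so the associated ideal sheaves are comparable.
Together with the ascending chain condition, this shows that every nonempty set
of such sheaves has a largest element. Hence every sequence of them has a
nonincreasing subsequence: take a largest term, then a largest later term, and so
on.

Fix a surjection $\bigoplus_{j=1}^sR(-b_j)\to\bigoplus_{n\ge0}H^0(N(n))$, with
kernel $B$. For $E\subset N$, filter the preimage of
$\bigoplus_{n\geq0}H^0(E(n))$ by its intersections with the partial sums of the
free module. The successive quotients are shifted homogeneous ideals. By
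Macaulay's theorem there are lexicographic ideals $J_1(E),\dots,J_s(E)$ with
\[
h^0(E(n))=\sum_j\dim J_j(E)_{n-b_j}-\dim B_n\qquad(n\ge0).
\]
Let $\mathcal J_j(E)$ be the associated ideal sheaves, and put
\[
H_E(n):=\sum_jh^0\bigl(\mathcal J_j(E)(n-b_j)\bigr)-\dim B_n .
\]
Then $h^0(E(n))\le H_E(n)$ for all $n\ge0$, and $H_E(n)=P_E(n)$ for $n$ large,
depending on $E$.

If the lemma is false, there are subsheaves $E_i\subset N$ and positive integers
$n_i\to\infty$ with $P_{E_i}<Q$ and $h^0(E_i(n_i))\ge Q(n_i)$. After passing to a
subsequence $s$ times, we have $\mathcal J_j(E_i)\subset\mathcal J_j(E_1)$ for all
$i$ and $j$. For $i\gg0$ we obtain the contradiction
\[
Q(n_i)\le H_{E_i}(n_i)\le H_{E_1}(n_i)=P_{E_1}(n_i)<Q(n_i).\qedhere
\]
\end{proof}

\subsection{Boundedness}
We now apply the two lemmas to a class of framed modules which contains the
semistable ones and is closed under taking submodules.

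\begin{definition}
A framed module $E$, whose framing may be zero, is \emph{admissible} if
$\rk E\le r$ and $P_{E'}\le Q_{E'}$ for every submodule $E'\subset E$, including
$E$ itself.
\end{definition}

\begin{theorem}\label{thm:bound}
There is an $n_0$ such that, for every $n\ge n_0$ and every admissible framed
module $E$, the following hold:
\begin{itemize}
\item[(i)] if $P_E<Q_E$, then $h^0(E(n))<Q_E(n)$;
\item[(ii)] if $P_E=Q_E$, then $E$ is $n$-regular, and so $h^0(E(n))=Q_E(n)$.
\end{itemize}
\end{theorem}

\begin{proof}
We first fix some constants. The Hilbert polynomial of a torsion-free sheaf of
slope $\mu$, divided by its rank, begins with
\[
\frac{t^d}{d!}+\Bigl(\mu+\frac{d+1}2\Bigr)\frac{t^{d-1}}{(d-1)!}.
\]
Define $\mu_0$ by the same expansion of $p$. Choose a surjection
$\cO(-b)^{\oplus s}\to\cA$ and an integer $a\ge\mu_0+b+r$, and put
\[
N:=\cO(a)^{\oplus r}\oplus F .
\]

Let $E$ be admissible and $K:=\ker\phi$. Every submodule $K'\subset K$ satisfies
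$P_{K'}\le(\rk K')\,p$. The torsion subsheaf of $K$ is a submodule of rank zero,
so it vanishes. The same inequality shows that every nonzero submodule of $K$ has
slope at most $\mu_0$.

Suppose $K\neq0$, and let $K_1$ be the first term of the slope Harder--Narasimhan
filtration of the sheaf $K$. The submodule $K_1\cA$ is a nonzero torsion-free
quotient of the slope semistable sheaf $K_1(-b)^{\oplus s}$. Therefore
\[
\mu(K_1)-b\le\mu(K_1\cA)\le\mu_0 ,
\]
and all Harder--Narasimhan factors of $K$ have slope at most $\mu_0+b$. These
factors are locally free outside codimension two, hence along a general line $L$.
By the Grauert--M\"ulich theorem their restrictions to $L$ are sums of line
bundles of degree at most $a$. The same is then true of their iterated extension
$K|_L$. Thus Lemma~\ref{lem:deg} gives a sheaf $K_0$ which embeds in
$\cO(a)^{\oplus r}$. If $K=0$, take $K_0=0$.

By the exact sequence $0\to K\to E\to\im\phi\to0$, the subsheaf
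$E_0:=K_0\oplus\im\phi$ of the fixed sheaf $N$ satisfies
\[
P_{E_0}=P_E\qquad\text{and}\qquad h^q(E(n))\le h^q(E_0(n))\quad\text{for all }q,n.
\]
There are at most $2(r+1)$ possibilities for $Q_E$. For each of them,
Lemma~\ref{lem:mac} applied to $E_0\subset N$ gives (i), and Mumford's bound gives
(ii).
\end{proof}

\section{Moduli spaces of framed sheaves}\label{sec:moduli}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:bound}.
Fix $n\ge n_0$ with $p(n)>0$ and $\delta(n)>0$, and a vector space $V$ of
dimension $P(n)$. Note that $0\le Q_{E'}(n)\le Q_E(n)$ for any submodule $E'$ of
any framed module $E$.

\subsection{GIT}
We construct the quotient in four steps. Only the third uses
Theorem~\ref{thm:bound}.

\subsubsection*{Step 1: the parameter scheme}
Put $\mathcal H:=V\otimes\cA(-n)$. Module maps $\mathcal H\to E$ correspond to
linear maps $V\to H^0(E(n))$. Let $\mathbf P$ be the projective space of lines in
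\[
\Hom_\cA(\mathcal H,F)=\Hom\bigl(V,H^0(F(n))\bigr).
\]
Let $\Quot(\mathcal H,P)$ be the ordinary Quot scheme of the sheaf $\mathcal H$ on
$\PP$. Over $T:=\Quot(\mathcal H,P)\times\mathbf P$ we have the universal sequence
$0\to\mathcal K\to\mathcal H_T\to\mathcal U\to0$ and two natural maps
\[
\mathcal K\otimes\cA_T\to\mathcal U,\qquad
\mathcal K\otimes\cO_{\mathbf P}(-1)\to F_T .
\]
Their targets are flat over $T$, so their vanishing after base change is
represented by a closed subscheme $Z\subset T$ \cite[7.7.8]{EGA}. The first
condition says that the quotient is an $\cA$-module, and the second that the map
to $F$ factors through it.

Let $\widetilde Z\to Z$ be the $\mathbb G_m$-torsor of nonzero vectors in
$\cO_{\mathbf P}(-1)|_Z$. By construction, an $S$-point of $\widetilde Z$ is an
$S$-flat quotient module $\mathcal H_S\to E$ with Hilbert polynomial $P$, together
with a framing $E\to F_S$ which is nonzero on every fibre. The group $\GL(V)$ acts
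on $\widetilde Z$ and on $Z$ by precomposition. Its centre acts trivially on $Z$,
and acts on $\widetilde Z$ as the structure group of the torsor.

\subsubsection*{Step 2: the linearization}
For $m\gg0$ put $W:=H^0(\cA(m-n))$. Sending $E$ to the quotient
$V\otimes W\to H^0(E(m))$ embeds $\Quot(\mathcal H,P)$ as a closed subscheme of a
Grassmannian \cite[Sect.~2.2]{HL}. Let $\mathcal L$ be the Pl\"ucker line bundle,
and set
\[
c:=\frac{p(m)}{p(n)},\qquad \beta:=c\,\delta(n)-\delta(m).
\]
Both are positive for $m\gg0$, because $\deg\delta<\deg p$. We linearize the
action of $\SL(V)$ on $Z$ in the ample $\mathbb Q$-line bundle
$\mathcal L\boxtimes\cO_{\mathbf P}(\beta)$.

Given a closed point of $Z$, with framed module $E$, and a subspace
$V'\subset V$, let $\langle V'\rangle\subset E$ be the image of
$V'\otimes\cA(-n)$.

\begin{lemma}\label{lem:HM}
For $m\gg0$, a closed point of $Z$ is GIT (semi)stable if and only if, for every
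nonzero proper subspace $V'\subset V$, the submodule $E':=\langle V'\rangle$
satisfies
\begin{equation}\label{eq:HM}
\dim V'<Q_{E'}(n),\qquad\text{or else}\qquad
\dim V'=Q_{E'}(n)\ \text{ and }\ P_{E'}\ (\ge)\ Q_{E'}.
\end{equation}
\end{lemma}

\begin{proof}
The maps $V'\otimes\cA(-n)\to E$ are parameterized by the products of $Z$ with the
Grassmannians of $V$. By generic flatness their kernels and images form bounded
families. Hence only finitely many polynomials $P_{\langle V'\rangle}$ occur, and
for $m\gg0$ the image of $V'\otimes W$ in $H^0(E(m))$ always has dimension
$P_{\langle V'\rangle}(m)$. Put
\[
w(V'):=P_{\langle V'\rangle}(m)+\beta\,\epsilon(\langle V'\rangle).
\]

Let a one-parameter subgroup of $\SL(V)$ act on a basis $v_1,\dots,v_l$ with
weights $\gamma_1\le\dots\le\gamma_l$, and let $V_i$ be the span of
$v_1,\dots,v_i$. For our linearization, the least weight of a nonzero homogeneous
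coordinate of the point is
\[
\sum_{i=1}^l\gamma_i\bigl(w(V_i)-w(V_{i-1})\bigr)
=\sum_{i=1}^{l-1}(\gamma_{i+1}-\gamma_i)\Bigl(\frac il\,w(V)-w(V_i)\Bigr),
\]
where we used $\sum\gamma_i=0$. The Hilbert--Mumford criterion
\cite[Thm.~4.2.11]{HL} says that the point is (semi)stable if and only if this
number is $(\le)\ 0$ for all nontrivial one-parameter subgroups. This means that
$w(V)\dim V'\ (\le)\ w(V')\dim V$ for all nonzero proper $V'$.

The choice of $\beta$ gives $Q_{E'}(m)+\beta\,\epsilon(E')=c\,Q_{E'}(n)$.
Therefore
\[
w(V')=c\,Q_{E'}(n)+(P_{E'}-Q_{E'})(m),\qquad w(V)=c\dim V,
\]
and the criterion becomes
\[
\dim V'-Q_{E'}(n)\ \ (\le)\ \ p(n)\,\frac{(P_{E'}-Q_{E'})(m)}{p(m)} .
\]
The left side does not depend on $m$. The right side tends to zero as
$m\to\infty$, because $\deg(P_{E'}-Q_{E'})<d$, and it eventually has the sign of
$P_{E'}-Q_{E'}$. Only finitely many triples $(\dim V',P_{E'},Q_{E'})$ occur, so for
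$m\gg0$ the inequality is equivalent to \eqref{eq:HM} in all cases.
\end{proof}

We fix such an $m$, and denote by $Z^{(s)s}\subset Z$ the open subscheme of GIT
(semi)stable points.

\subsubsection*{Step 3: comparison of the two stability conditions}
In the next statement nothing is assumed about the torsion or the deformations
of $E$.

\begin{proposition}\label{prop:compare}
A closed point of $Z$ lies in $Z^{(s)s}$ if and only if its framed module $E$ is
(semi)stable and the map $V\to H^0(E(n))$ is an isomorphism.
\end{proposition}

\begin{proof}
Suppose that $E$ is (semi)stable and $V=H^0(E(n))$. Let $V'$ be a nonzero proper
subspace and $E':=\langle V'\rangle$. If $E'=E$, then
$\dim V'<P(n)=Q_{E'}(n)$. Otherwise $E'$ is a nonzero proper submodule, and it is
admissible. Theorem~\ref{thm:bound} gives
\[
\dim V'\le h^0(E'(n))\le Q_{E'}(n).
\]
The second inequality is strict unless $P_{E'}=Q_{E'}$, which cannot happen when
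$E$ is stable. So \eqref{eq:HM} holds.

Conversely, suppose that the point lies in $Z^{ss}$. For a submodule
$E'\subset E$, let $V_{E'}\subset V$ be the preimage of $H^0(E'(n))$. Then
$\langle V_{E'}\rangle\subset E'$, and so
\begin{equation}\label{eq:sub}
\dim V_{E'}\le Q_{\langle V_{E'}\rangle}(n)\le Q_{E'}(n).
\end{equation}
Here the first inequality follows from \eqref{eq:HM}, and is an equality if
$V_{E'}$ is $0$ or $V$. Taking $E'=0$ shows that $V\to H^0(E(n))$ is injective.

Assume that $E$ is not semistable. Since $E$ is Noetherian, there is a submodule
$E'$ which is maximal under inclusion among those with $P_{E'}>Q_{E'}$. It is
proper, because $P_E=Q_E$. Give $E'':=E/E'$ the induced framing if $\phi(E')=0$,
and the zero framing otherwise. In both cases, every submodule $D$ with
$E'\subsetneq D\subset E$ satisfies $Q_{D/E'}=Q_D-Q_{E'}$. By maximality
$P_D\le Q_D$, and hence
\[
P_{D/E'}=P_D-P_{E'}<Q_D-Q_{E'}=Q_{D/E'}.
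\]
Thus $E''$ is admissible and $P_{E''}<Q_{E''}$. The kernel of $V\to H^0(E''(n))$ is
$V_{E'}$, so \eqref{eq:sub} and Theorem~\ref{thm:bound}(i) give
\[
\dim V\le\dim V_{E'}+h^0(E''(n))<Q_{E'}(n)+Q_{E''}(n)=P(n).
\]
This is a contradiction, and $E$ is semistable. By Theorem~\ref{thm:bound}(ii) we
have $h^0(E(n))=P(n)$, so the injection $V\to H^0(E(n))$ is an isomorphism.

Finally, if $E$ is not stable, it has a nonzero proper submodule $E'$ with
$P_{E'}=Q_{E'}$. By Theorem~\ref{thm:bound}(ii), the subspace $V':=H^0(E'(n))$
generates $E'$ and has dimension $Q_{E'}(n)$. It is nonzero and proper, and it
violates the strict form of \eqref{eq:HM}. So the point does not lie in $Z^s$.
\end{proof}

\subsubsection*{Step 4: the quotient}
The scheme $Z$ is projective and the linearization is ample. By the main theorem
of GIT \cite[Thm.~4.2.10]{HL}, there is a good quotient
\[
\varpi\colon Z^{ss}\to\rM^{ss}
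\]
with $\rM^{ss}$ projective. In particular $\varpi$ is affine, it is a categorical
quotient, and $\cO_{\rM^{ss}}$ is the sheaf of invariants in
$\varpi_*\cO_{Z^{ss}}$. Moreover, $Z^s=\varpi^{-1}(\rM^s)$ for an open subscheme
$\rM^s$, and $Z^s\to\rM^s$ is a geometric quotient. As $\SL(V)$ acts through its
quotient $\PGL(V)$, these are also quotients by $\PGL(V)$.

\subsection{The moduli stacks}
We next identify the stacks of Definition~\ref{def:family}.

\begin{proposition}\label{prop:stack}
There are isomorphisms $\fM^{(s)s}\simeq[Z^{(s)s}/\PGL(V)]$.
\end{proposition}

\begin{proof}
Let $\widetilde Z^{(s)s}$ be the preimage of $Z^{(s)s}$ in $\widetilde Z$, and let
$(E,\phi)$ be a flat family of (semi)stable framed modules over $S$. Its fibres
are $n$-regular by Theorem~\ref{thm:bound}(ii). So the direct image $\mathcal V_E$
of $E(n)$ on $S$ is locally free of rank $P(n)$, commutes with base change, and
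generates $E(n)$.

An isomorphism $V\otimes\cO_S\simeq\mathcal V_E$ therefore gives a surjection
$\mathcal H_S\to E$ and, together with $\phi$, a morphism $S\to\widetilde Z$. By
Proposition~\ref{prop:compare} all closed points map to the open subscheme
$\widetilde Z^{(s)s}$, so the morphism factors through it. Conversely, by the same
Proposition, a morphism $S\to\widetilde Z^{(s)s}$ gives a flat family of
(semi)stable framed modules and a map $V\otimes\cO_S\to\mathcal V_E$ which is an
isomorphism at closed points, hence everywhere. The two constructions are inverse
to each other.

Thus $\widetilde Z^{(s)s}\to\fM^{(s)s}$ is the $\GL(V)$-torsor of bases of
$\mathcal V_E$, and $\fM^{(s)s}\simeq[\widetilde Z^{(s)s}/\GL(V)]$. By Step~1,
$\widetilde Z^{(s)s}\to Z^{(s)s}$ is a torsor under the centre of $\GL(V)$.
Dividing first by the centre gives the result.
\end{proof}

\subsection{The moduli spaces}
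It remains to collect the consequences.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:stack}, $\fM^{(s)s}$ is an algebraic stack of finite
type. Its functor of isomorphism classes is $\uM^{(s)s}$ by definition. By Step~4,
$\rM^{ss}$ is projective and $\rM^s$ is open in it.

The direct image along $\fM^{(s)s}\to\rM^{(s)s}$ sends a $\PGL(V)$-equivariant
sheaf on $Z^{(s)s}$ to the invariant part of its direct image under $\varpi$. This
functor is exact, since $\varpi$ is affine and $\PGL(V)$ is linearly reductive,
and it sends the structure sheaf to $\cO_{\rM^{(s)s}}$. So $\rM^{(s)s}$ is a good
moduli space.

For a scheme $Y$, a natural transformation $\uM^{ss}\to\Hom(-,Y)$ is the same as a
morphism $\fM^{ss}\to Y$, that is, an invariant morphism $Z^{ss}\to Y$. Such a
morphism factors uniquely through $\varpi$. Hence $\rM^{ss}$ corepresents
$\uM^{ss}$.

Finally, let $g$ be an automorphism of a stable framed module $(E,\phi)$, and put
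$h:=g-\mathrm{id}$. Then $\im h\subset\ker\phi$. If $h\ne0$, then $\im h$ is a
nonzero proper submodule with zero framing, and stability gives
\[
P=P_{\im h}+P_{\ker h}<(\rk\im h)\,p+(\rk\ker h)\,p+\delta=P .
\]
So $g=\mathrm{id}$. By Proposition~\ref{prop:stack}, the stabilizers of $\PGL(V)$
on $Z^s$ are trivial. By Luna's slice theorem, a good quotient by a reductive
group acting with trivial stabilizers is a torsor
\cite[Thm.~4.2.12 and Cor.~4.2.13]{HL}. Therefore
$\fM^s\simeq[Z^s/\PGL(V)]\simeq\rM^s$, and $\rM^s$ represents $\uM^s$.
\end{proof}

\begin{remark}\label{rem:triples}
In \cite[Sect.~3.4]{BS} a family over $S$ is a triple $(\cE,L,\phi)$, where $L$ is
a line bundle on $S$ and the framing is a map $L\otimes\cE\to\cF_S$. An
isomorphism is a compatible pair of isomorphisms of the sheaves and of the line
bundles. The assignment
\[
(\cE,L,\phi)\longmapsto\bigl((L\otimes\cE,\phi),\,L\bigr)
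\]
identifies the stack of triples with $\fM^{(s)s}\times B\mathbb G_m$. This stack is
again algebraic of finite type. It has the same good moduli space $\rM^{(s)s}$,
because $\mathbb G_m$ is linearly reductive. Its functor of isomorphism classes is
$S\mapsto\uM^{(s)s}(S)\times\operatorname{Pic}(S)$. Line bundles are locally
trivial, so any natural transformation from this functor to a scheme factors
through $\uM^{(s)s}$. Hence the functor is corepresented by $\rM^{(s)s}$.

Thus everything in Theorem~\ref{thm:main} holds verbatim for triples, except
representability. That assertion has to be read with the usual identification
of $(\cE,L,\phi)$ with $(\cE\otimes L',L\otimes L'^{-1},\phi)$ for line bundles
$L'$ on $S$, or equivalently after Zariski sheafification. Either operation turns
the functor of stable triples into $\uM^s$, which we have shown to be represented
by $\rM^s$. Without it, the factor $\operatorname{Pic}(S)$ prevents the functor
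from being a sheaf whenever $\rM^s$ is nonempty.
\end{remark}

\end{document}
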